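\documentclass[10pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{parag}[theorem]{}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\XX}{\mathcal{X}}

\title{Semistable reduction of Fermat hypersurfaces\\
of squarefree degree in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the semistable reduction conjecture for the Fermat hypersurfaces of
squarefree degree, in every dimension and at every prime. More precisely, the
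Fermat hypersurface of degree $m$ has a projective semistable model over a
finite extension of $\mathbb{Q}_p$ whenever $p^2$ does not divide $m$. The
prime $p=2$ is included.

The proof rests on a resolution procedure for a class of isolated singular
points in mixed characteristic, which we call simple points.

The procedure also gives semistable models for all Klein hypersurfaces at all
primes, and for cyclic quotients of Fermat varieties with arbitrarily deep wild
ramification, under a condition on the exponents.
\end{abstract}

\section*{Introduction}

The semistable reduction conjecture predicts that a smooth projective variety
over a $p$-adic field acquires, after a finite extension, a regular projective
model whose special fibre is a reduced normal crossing divisor. We prove it for
the Fermat hypersurface
$$F^n_m:\quad X_0^m+X_1^m+\cdots+X_{n+1}^m=0$$
for every $n\geq 1$ and every prime $p$ with $p^2\nmid m$ (Theorem
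\ref{fermat}). For squarefree $m$ this covers all primes.

The conjecture holds for curves \cite{DM}, and its analogue holds in residue
characteristic zero \cite{KKMS}. In general de Jong \cite{dJ} obtains a
semistable model after replacing the variety by an alteration. Our models have
$F^n_m$ itself as generic fibre.
\medskip

The reduction of $F^n_m$ modulo a prime dividing $m$ is everywhere non reduced,
and its models have been studied mainly for $n=1$. McCallum \cite{Mc} finds a
regular model of the Fermat curve of prime degree, and Curilla and M\"uller
\cite{CuM} treat odd squarefree degrees. Coleman and McCallum \cite{CM} compute
the stable reduction of the cyclic quotients of Fermat curves for odd $p$. We
know of no earlier construction of semistable models of $F^n_m$ in arbitrary
dimension when $m\geq 3$ and $p\mid m$.
\medskip

We begin, as these authors do, with the polynomial
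$((\sum X_i)^p-\sum X_i^p)/p$. It gives a degeneration of $F^n_p$ to an
inseparable cover of $\mathbb{P}^n$, of the kind used by Koll\'ar \cite{Ko95}.
Together with its coordinate divisors, this model fails to be smooth with normal
crossings only at finitely many points. At each of them it has an equation
$$g(t)=Q(u)+x_1+\cdots+x_r,$$
where $Q$ is a nondegenerate quadratic form and the $x_l$ define the divisors.

For $r=0$ these are deformations of singularities of type $A$. Jannsen and Saito
\cite{JS} treat ordinary quadratic singularities over discrete valuation rings.
Casalaina-Martin and Laza \cite{CL} treat type $A$ by separating the roots of
$g$, and note that their computation applies in higher dimension and in
characteristic $p>\deg g$. We also separate the roots of $g$. In our situation
$p$ divides $\deg g$, and the divisors have to be carried along in order to pass
from degree $p$ to degree $m$. Each step reduces to the principalization of a
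monomial ideal by combinatorial centers, as in Bierstone-Milman \cite{BM} and
Blanco \cite{Bl}, and this does not depend on the characteristic.
\medskip

The same procedure gives a semistable model of every Klein hypersurface at every
prime (Theorem \ref{klein}). It also applies to the cyclic covers
$y^m=\prod x_i^{a_i}$ of the hyperplane $\sum x_i=0$, provided each $a_i$ is
either prime to $p$ or divisible by the $p$-part of $m$ (Theorem \ref{cyclic}).
We do not settle the case of $F^n_m$ with $p^2\mid m$.
\medskip

Section \ref{notation} collects the standard results that lead from a log smooth
model to a semistable one. Simple points are defined and put in normal form in
section \ref{simple}, and they are resolved in section \ref{resolution}. The
three theorems are proved in section \ref{models}.

\section{Notation and first reductions}\label{notation}

Throughout, $K$ is a finite extension of $\mathbb{Q}_p$, with ring of integers
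$\OO$, uniformizer $\pi$ and residue field $k$. The valuation is normalized by
$\ord(\pi)=1$.

\begin{definition}
An $\OO$-scheme of finite type is \emph{semistable} if \'etale locally it is
smooth over $\Spec\OO[z_1,\ldots,z_j]/(z_1\cdots z_j-\pi)$ for some $j\geq1$. A
smooth projective $K$-variety has \emph{potentially semistable reduction} if,
after a finite extension of $K$, it is the generic fibre of a projective
semistable scheme.
\end{definition}

\begin{definition}
A \emph{pair} $(\XX,D)$ is a flat $\OO$-scheme $\XX$ of finite type with a
closed subset $D$ of its generic fibre. Its \emph{interior} is
$\XX_K\setminus D$, and its \emph{boundary} is the complement of the interior in
$\XX$. A blow up with center in the special fibre gives a new pair, with the
same $D$.
\end{definition}

\begin{definition}\label{logsmooth}
A pair is \emph{log smooth} if \'etale locally it has a smooth morphism to
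$$\Spec\OO[M]/(\chi^{\theta}-\pi)$$
such that the interior is the locus where all the monomials $\chi^\mu$,
$\mu\in M$, are invertible. Here $M$ is a finitely generated saturated monoid,
$M^{gp}$ is torsion free, and $\theta\in M\setminus pM^{gp}$.
\end{definition}

\begin{remark}
By \cite[3.5]{Ka1} and \cite[8.2, 11.6]{Ka2}, this means that the log structure
defined by the boundary is fine, saturated and log smooth over $\OO$. It holds
when $\XX$ is smooth and the closure of $D$ is a relative normal crossing
divisor.
\end{remark}

\begin{parag}\label{facts}
We use the following known results.
\begin{enumerate}
\item[(a)] \emph{Jacobian criterion} (\cite[IV.3.2]{Og}). Let $(\XX,D)$ be log
smooth, with $\XX$ regular and simple normal crossing boundary. Let $f$ be a
function vanishing at $P$. Suppose that $\delta f(P)\neq0$ for an
$\OO$-derivation $\delta$ preserving the ideal of each boundary component. Then
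$V(f)$ is flat over $\OO$ at $P$, and $(V(f),D\cap V(f))$ is log smooth at $P$.

\item[(b)] \emph{Tame covers} (\cite[7.6]{Il}). Let $(\XX,D)$ be log smooth.
Consider the cover of the interior obtained by extracting roots, of order prime
to $p$, of finitely many invertible functions. The normalization of $\XX$ in
this cover, with the preimage of $D$, is log smooth.

\item[(c)] \emph{Toroidal resolution} (\cite[10.4]{Ka2}, \cite[\S3]{IT}). A log
smooth pair has a projective modification which is log smooth and regular, with
normal crossing boundary. It is an isomorphism over the locus where the pair is
already regular with normal crossing boundary.

\item[(d)] \emph{Combinatorial semistable reduction} (\cite{KKMS},
\cite[Theorem 1.8]{Sa}). If $(\XX,\emptyset)$ is projective and log smooth, then
$\XX_K$ has potentially semistable reduction.
\end{enumerate}
\end{parag}

\begin{proposition}\label{tosemistable}
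Let $(\XX,D)$ be a projective log smooth pair. Its interior has a smooth
projective compactification with potentially semistable reduction. If $\XX_K$ is
smooth and $D$ is a normal crossing divisor, then $\XX_K$ is such a
compactification.
\end{proposition}

\begin{proof}
By \ref{facts}(c) we may assume that $\XX$ is regular with normal crossing
boundary. Under the last hypothesis this does not change $\XX_K$.

Take a chart as in \ref{logsmooth} at a point of the special fibre, and invert
the monomials that do not vanish there. Regularity gives
$M=\mathbb{N}^a\oplus\mathbb{N}^b\oplus\mathbb{Z}^c$, where $\theta$ has
positive coordinates in the first summand and zero coordinates in the second.
The chart is the product of $\mathbb{A}^b$ with the chart of
$(\mathbb{N}^a\oplus\mathbb{Z}^c,\theta)$, and the boundary of the latter is its
special fibre. So $(\XX,\emptyset)$ is log smooth, and \ref{facts}(d) applies.
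\end{proof}

\section{Properties of simple points}\label{simple}

\begin{notation}
Fix $r,s\geq0$ and variables $t$, $v=(v_1,\ldots,v_s)$, $x=(x_1,\ldots,x_r)$.
Let $R$ be the henselization of $\OO[t,v,x]$ at the point $o=(\pi,t,v,x)$. A
quadratic form $Q$ over $\OO$ is \emph{nondegenerate} if its matrix of second
derivatives is invertible over $\OO$. We use this definition also for $p=2$.
\end{notation}

\begin{definition}\label{defsimple}
A $k$-rational point $P$ of the special fibre of a pair $(\XX,D)$ is
\emph{simple} if the henselization of $\XX$ at $P$ is $\Spec R/(\Phi)$, with $D$
defined by $x_1\cdots x_r=0$, and the following conditions hold.
\begin{enumerate}
\item[(S1)] $\partial\Phi/\partial x_l\,(o)\neq0$ for all $l$.
\item[(S2)] $\partial\Phi/\partial v_i\,(o)=0$ for all $i$, and the matrix
$(\partial^2\Phi/\partial v_i\partial v_j\,(o))$ is invertible.
\item[(S3)] The ideal
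$(\Phi,\,x,\,\partial\Phi/\partial v,\,\partial\Phi/\partial t)$ has no zero in
$\Spec R\setminus\{o\}$.
\end{enumerate}
We fix such a presentation, and call
$C=V(\Phi,x,\partial\Phi/\partial v)\subset\Spec R$ the \emph{critical scheme}
of $P$.
\end{definition}

\begin{proposition}\label{normalform}
{\bf Normal form.} Let $P$ be a simple point. Then $C=\Spec\OO[t]/(g)$, where
$g$ is monic of degree $d\geq1$, has no multiple root, and is congruent to $t^d$
modulo $\pi$. There are coordinates $(t,u,x')$ of $R$, with each $x'_l$ a unit
multiple of $x_l$, and a nondegenerate quadratic form $Q$ over $\OO$, such that
$$\Phi=(\text{unit})\cdot\big(Q(u)+x'_1+\cdots+x'_r-g(t)\big).$$
\end{proposition}

\begin{proof}
Let $R_0$ be the henselization of $\OO[t]$ at $(\pi,t)$. By (S2) and Hensel's
lemma, the system $\partial\Phi/\partial v\,(t,v,0)=0$ has a solution $v=c(t)$
with entries in the maximal ideal of $R_0$. Take $v-c(t)$ as the new $v$. This
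changes neither $C$ nor the ideal in (S3), and now
$$\Phi=-G(t)+\sum_{i\leq j}a_{ij}v_iv_j+\sum_l b_lx_l,
\qquad G\in R_0,\quad a_{ij},b_l\in R.$$
The $b_l$ are units by (S1), and $(x,\partial\Phi/\partial v)=(x,v)$ by (S2).
Hence $C=\Spec R_0/(G)$, and the ideal in (S3) is $(x,v,G,G')$.

If $\pi$ divided $G$ it would divide $G'$, contrary to (S3). So $R_0/(G)$ is
finite and flat over the henselian ring $\OO$, with special fibre $k[t]/(t^d)$
for some $d\geq1$. Therefore $G=\varepsilon g$, with $\varepsilon$ a unit and
$g$ monic and congruent to $t^d$. By (S3), $g$ has no multiple root.

Put $x'_l=b_lx_l/\varepsilon$. Consider the quadratic form
$q(V)=\sum(a_{ij}/\varepsilon)V_iV_j$ over $R$, and let $Q$ be its value at
$t=v=x=0$. It is nondegenerate by (S2); let $B$ be its polar bilinear form. The
map $N\mapsto Q(NV)$, from matrices to quadratic forms, has differential
$N\mapsto B(V,NV)$ at the identity. This differential is surjective because $B$
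is invertible. Hensel's lemma gives a matrix $N$ over $R$, congruent to the
identity, with $q(V)=Q(NV)$. Put $u=Nv$. The Jacobian of $(t,u,x')$ is
invertible at $o$, and $\Phi/\varepsilon$ has the required form.
\end{proof}

\begin{definition}
A simple point is \emph{split} if the roots of $g$ belong to $\OO$ and the
difference of any two distinct roots has even valuation.
\end{definition}

\begin{remark}\label{split}
A simple point remains simple, with the same $g$, after a finite extension of
$K$. It becomes split over a ramified quadratic extension of any field over
which $g$ is a product of linear factors.
\end{remark}

The next computation will be used twice to check (S2).

\begin{lemma}\label{hessian}
Let $(a_i)_{i\in S}$ be nonzero elements of a field with $\sum a_i=0$, and let
$i_0,i_1\in S$ be distinct. Then the matrix
$$H(a)=\big(a_{i_1}^{-1}+\delta_{ij}a_i^{-1}\big)_{i,j\in S\setminus\{i_0,i_1\}}$$
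is invertible.
\end{lemma}

\begin{proof}
It is a diagonal matrix plus a matrix with all entries equal. With $i$ running
through $S\setminus\{i_0,i_1\}$, its determinant is
$\big(1+a_{i_1}^{-1}\sum a_i\big)\prod a_i^{-1}
=-a_{i_0}a_{i_1}^{-1}\prod a_i^{-1}$.
\end{proof}

\section{Resolution of simple points}\label{resolution}

In this section $A=\Spec\OO[t,u_1,\ldots,u_s,x_1,\ldots,x_r]$, the point
$(\pi,t,u,x)$ is denoted by $o$, and $D_A$ is the divisor $x_1\cdots x_r=0$ of
$A_K$. When $s=0$ or $r=0$, the corresponding variables are omitted everywhere.

\subsection{Combinatorial blow ups}

The variables $u_1,\ldots,u_s$ will enter the centers only as a block. In this
way all the derivations $u_i\,\partial/\partial u_j$ survive the blow ups, which
allows us to include $p=2$.

\begin{lemma}\label{combinatorial}
Let $d,e\geq1$ and
$$\mathfrak{a}=(\pi^{2de},t^d)+(u)^2+(x),\qquad
U=\Spec\OO\big[t/\pi^{2e},\ u/\pi^{de},\ x/\pi^{2de}\big].$$
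There is a sequence of blow ups $\widetilde A\to A$, with centers lying over
$o$, such that:
\begin{enumerate}
\item[1)] $\widetilde A$ is regular, and $(\widetilde A,D_A)$ is log smooth with
simple normal crossing boundary.
\item[2)] The derivations $u_i\,\partial/\partial u_j$ and
$x_l\,\partial/\partial x_l$ extend to $\widetilde A$ and preserve the ideal of
each boundary component.
\item[3)] $U$ is an open subscheme of $\widetilde A$.
\item[4)] $\mathfrak{a}\OO_{\widetilde A}$ is invertible.
\end{enumerate}
\end{lemma}

\begin{proof}
At each stage, call \emph{basic} the exceptional divisors and the strict
transforms of $V(\pi)$, $V(t)$, $V(u_1,\ldots,u_s)$, $V(x_1),\ldots,V(x_r)$.
Every center will be an intersection of basic subschemes lying over $o$.
\medskip

\underline{Step 1}: Any such sequence satisfies 1) and 2).

The centers are strata of the total transform of the simple normal crossing
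divisor $\pi t\prod u_i\prod x_l=0$. So each stage is covered by regular charts
$$\Spec\OO[z_0,\ldots,z_N]/(z^c-\pi),$$
where the $z_i$ form a basis of the lattice of Laurent monomials in $\pi,t,u,x$.
In particular $c$ is a primitive vector. The $z_i$ with $c_i=0$ split off an
affine space, and the closure of $D_A$ is defined by a product of some of them.
This gives 1).

A derivation which preserves the ideals of the basic subschemes preserves the
ideal of the center. It therefore lifts to the blow up, where it preserves the
ideals of the new basic subschemes. Every boundary component is basic, so 2)
follows.
\medskip

\underline{Step 2}: Comparison with a toric variety.

In the charts, distinct basic subschemes are defined by disjoint sets of
coordinates. Blow up the intersection of a family $\tau$ of them, let $E$ be the
exceptional divisor, and write $H'$ for the strict transform of $H$. The ideal
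$I_H$ pulls back to $I_EI_{H'}$ if $H\in\tau$, and to $I_{H'}$ otherwise. The
simplicial complex of families with a common point undergoes the stellar
subdivision at $\tau$.

The same rules hold for the blow ups of orbit closures over the affine space
$A^{0}=\Spec\mathbb{C}[T,t,w,x]$, where $T$ stands for $\pi$ and the single
variable $w$ stands for the block $u$. Thus a sequence of such blow ups of $A^0$
determines a sequence of blow ups of $A$. Let
$\mathfrak{a}^0=(T^{2de},t^d,w^2,x)$.

Suppose that $\mathfrak{a}^0$ becomes invertible, and let $\sigma$ be the family
of basic subschemes through a point of $\widetilde A$. At the generic point of
the corresponding toric stratum, one of the monomials $T^{2de},t^d,w^2,x_l$
divides the others. Its exponents along the members of $\sigma$ are therefore
the smallest ones. So, at the given point, one of the ideals
$(\pi^{2de}),(t^d),(u)^2,(x_l)$ contains the others. It is a product of powers
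of the $I_H$, with exponents bounded by those of $\pi^{2de}$. Only divisors in
the special fibre occur in this product, so it is invertible.
\medskip

\underline{Step 3}: Choice of the sequence.

First blow up $o$, and consider the chart $\Spec\OO[t/\pi,u/\pi,x/\pi]$. Blow up
the intersection of its exceptional divisor with some of the strict transforms
of $V(t),V(u),V(x_l)$. This produces a chart in which the chosen coordinates are
divided by $\pi$ once more. After finitely many repetitions we reach the chart
$U$. Let $U^0$ be the corresponding chart over $A^0$.

At this stage write the pull back of $\mathfrak{a}^0$ as the product of an
invertible ideal and a monomial ideal $\mathfrak{b}$ without divisorial zeros.
Then $V(\mathfrak{b})$ lies over the origin. It does not meet $U^0$, where
$\mathfrak{a}^0$ is generated by $T^{2de}$.

A monomial ideal on a smooth toric variety can be made invertible by blowing up
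orbit closures lying over its zero set. See \cite[\S8]{BM} or
\cite[Theorem 4.6]{Bl}; over $\mathbb{C}$ it also follows from functorial
principalization \cite[Chapter 3]{Ko07}. Apply this to $\mathfrak{b}$, and
transfer the sequence by Step 2. Each center is contained in an exceptional
divisor, and in a basic subscheme disjoint from $U$, because this is so over
$A^0$. So the centers lie over $o$, and 3) and 4) hold.
\end{proof}

\subsection{Induction on the number of roots}

\begin{proposition}\label{local}
Let $Q$ be a nondegenerate quadratic form over $\OO$, and let
$$F=Q(u)+x_1+\cdots+x_r-\varepsilon(t)\prod_{j=1}^d(t-\alpha_j),\qquad d\geq1.$$
Assume that $\varepsilon\in\OO[t]$, that $\varepsilon(0)$ is a unit, and that
the $\alpha_j\in\pi\OO$ are distinct, with $\ord(\alpha_i-\alpha_j)$ even for
$i\neq j$. Put $Z=V(F)$.

Then $(Z,D_A\cap Z)$ has a blow up, with center supported at $o$, which is log
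smooth at all the points over $o$.
\end{proposition}

\begin{proof}
We use induction on $d$. If $d=1$ then $\partial F/\partial t\,(o)\neq0$, and no
blow up is needed, by \ref{facts}(a).

Let $d\geq2$. After a translation of $t$ we have $\alpha_1=0$. Write
$\min_{j\geq2}\ord(\alpha_j)=2e$, with $e\geq1$, and take $\widetilde A$ as in
lemma \ref{combinatorial}. Note that $F\in\mathfrak{a}$. Let
$\widetilde Z\subset\widetilde A$ be defined locally by $f=F/\rho$, where $\rho$
generates $\mathfrak{a}\OO_{\widetilde A}$. Let $P\in\widetilde Z$ be a point
over $o$.

\begin{itemize}
\item \emph{Suppose that $P\notin U$.} We claim that $\widetilde Z$ is log
smooth at $P$.

Let $\delta$ be one of the derivations in \ref{combinatorial}, 2). The divisor
of $\rho$ is supported on the boundary, so $\delta\rho/\rho$ is regular. Since
$f(P)=0$, we get $\delta f(P)=(\delta F/\rho)(P)$. The elements $\delta F$ are
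$$u_i\,\frac{\partial Q}{\partial u_j}\quad\text{and}\quad x_l.$$
They generate $(u)^2+(x)$, because $Q$ is nondegenerate. By \ref{facts}(a), the
claim holds unless all the functions $u_iu_j/\rho$ and $x_l/\rho$ vanish at $P$.
Assume that they do. Then $\pi^{2de}$ or $t^d$ generates $\mathfrak{a}$ at $P$.

If $\pi^{2de}$ is a generator, then $(t/\pi^{2e})^d$, $(u_i/\pi^{de})^2$ and
$x_l/\pi^{2de}$ are regular at $P$. By normality all the coordinates of $U$ are
regular at $P$, so a neighborhood of $P$ maps to $U$ over $A$. This map agrees
generically with the inclusion into the separated scheme $\widetilde A$. Hence
$P\in U$, a contradiction.

Otherwise we may take $\rho=t^d$, and $\pi^{2e}/t$ is regular and vanishes at
$P$. Then every $\alpha_j/t$ vanishes at $P$, and $f(P)$ is the residue class of
$-\varepsilon(0)$. This contradicts $f(P)=0$.

\item \emph{Suppose that $P\in U$.} Let $t',u',x'$ be the coordinates of $U$,
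and put $\alpha'_j=\alpha_j/\pi^{2e}$. With $\rho=\pi^{2de}$,
\begin{equation}\label{chart}
f=Q(u')+x'_1+\cdots+x'_r-\varepsilon(\pi^{2e}t')\prod_{j=1}^d(t'-\alpha'_j).
\end{equation}
If $u'(P)\neq0$, some $\partial f/\partial u'_i$ is nonzero at $P$. If
$x'_l(P)\neq0$, so is $x'_l\,\partial f/\partial x'_l$. In both cases
$\widetilde Z$ is log smooth at $P$.

There remain the finitely many points $(\pi,t'-\alpha'_j,u',x')$. Now
$\alpha'_1=0$ and some $\alpha'_i$ is a unit. So the number $d'$ of roots
congruent to a given $\alpha'_j$ is smaller than $d$. Translate $t'$ by
$\alpha'_j$ and absorb the other factors in $\varepsilon$. The equation then
satisfies the hypotheses of the proposition with $d'$ in place of $d$, and the
induction hypothesis applies.
\end{itemize}

The scheme $\widetilde Z$ is flat over $\OO$. At the points of the first kind
this follows from \ref{facts}(a), on $U$ it follows from (\ref{chart}), and away
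from the fibre over $o$ the scheme is $Z$. Thus $\widetilde Z$ is the closure of
$Z_K$, that is, the strict transform of $Z$. It is therefore obtained from $Z$
by blow ups with centers over $o$.

Follow these by the blow ups given by induction. The composition is a single
blow up with center supported at $o$, by \cite[Tag 080B]{St}.
\end{proof}

\subsection{Passage to global models}

\begin{theorem}\label{global}
Let $(\XX,D)$ be a projective pair which is log smooth outside a finite set
$\Sigma$ of split simple points. Then some blow up of $\XX$ with center
supported on $\Sigma$ is a projective log smooth pair.
\end{theorem}

\begin{proof}
Let $P\in\Sigma$. By proposition \ref{normalform}, the pair $(\XX,D)$ at $P$ and
a pair $(Z,D_A\cap Z)$ as in \ref{local} at $o$ have a common \'etale
neighborhood with residue field $k$.

The ideal blown up in \ref{local} contains a power of the maximal ideal of $o$.
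Hence it corresponds to an ideal $\mathfrak{c}_P$ of $\XX$ with no zero other
than $P$. Blow up $\prod_P\mathfrak{c}_P$. Blowing up commutes with \'etale base
change, and log smoothness is \'etale local. So the result is log smooth over
$\Sigma$, and it is unchanged elsewhere.
\end{proof}

\begin{corollary}\label{corank}
Let $\XX\subset\mathbb{P}^{n+1}_{\OO}$ be a flat hypersurface with smooth
generic fibre. Suppose that its geometric special fibre has finitely many
singular points, and that at each of them the Hessian of a local equation has
rank $n$. Then $\XX_K$ has potentially semistable reduction.
\end{corollary}

\begin{proof}
Extend $K$ so that the singular points are $k$-rational. At each of them choose
coordinates $(t,v_1,\ldots,v_n)$ such that the $\partial/\partial v_i$ span a
complement to the kernel of the Hessian. Then (S2) holds, (S1) is empty, and
(S3) holds because $\XX$ is smooth in a punctured neighborhood. Apply remark
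\ref{split}, theorem \ref{global} and \ref{facts}(d).
\end{proof}

\section{Construction of the semistable models}\label{models}

Fix $n\geq1$. The indices of homogeneous coordinates run from $0$ to $n+1$.

\subsection{Semistable models: Fermat hypersurfaces}

\begin{parag}\label{field}
Let $K_0$ be obtained from $\mathbb{Q}_p$ by adjoining all the $p$-th roots of
its elements. It is a finite extension, since
$\mathbb{Q}_p^*/\mathbb{Q}_p^{*p}$ is finite. In this subsection $K$ is a
ramified quadratic extension of $K_0$. Choose $\varpi\in K_0$ with $\varpi^p=p$,
and put
$$\varphi(X)=\frac{(\sum X_i)^p-\sum X_i^p}{p}\in\mathbb{Z}[X].$$
In the projective space over $\OO$ with coordinates $X_0,\ldots,X_{n+1},Y$, let
$\mathcal{H}$ be the hyperplane $\sum X_i=\varpi Y$. Let
$\XX\subset\mathcal{H}$ be the hypersurface defined by $\Phi=\varphi(X)-Y^p$. It
is flat over $\OO$. On $\mathcal{H}$ we have
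\begin{equation}\label{Phi}
\Phi=-\frac1p\sum X_i^p,
\end{equation}
so $\XX_K=F^n_p$. Let $D$ be the normal crossing divisor $\prod X_i=0$ of
$F^n_p$.
\end{parag}

\begin{proposition}\label{fermatp}
The pair $(\XX,D)$ is log smooth outside a finite set of split simple points.
\end{proposition}

\begin{proof}
The special fibre is given by $\sum X_i=0$, $Y^p=\varphi(X)$. Let $P$ be a
geometric point of it, with $X$-coordinates $(a_i)$, and put
$S=\{i\mid a_i\neq0\}$. The two equations show that $|S|\geq2$. Choose distinct
$i_0,i_1\in S$, set $X_{i_0}=1$, and eliminate
$$X_{i_1}=\varpi Y-1-\sum_{i\neq i_0,i_1}X_i.$$
Up to translation, we take $Y$ as the coordinate $t$, the $X_i$ with
$i\in S\setminus\{i_0,i_1\}$ as the coordinates $v$, and the $X_l$ with
$l\notin S$ as the coordinates $x$. Near $P$, the divisor $D$ is defined by the
product of the latter. By (\ref{Phi}),
\begin{equation}\label{partials}
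\frac{\partial\Phi}{\partial X_i}=X_{i_1}^{p-1}-X_i^{p-1}
\qquad(i\neq i_0,i_1).
\end{equation}

If some $\partial\Phi/\partial v_i$ is nonzero at $P$, then $\XX$ is smooth at
$P$ and the $x_l$ define a relative normal crossing divisor.

Otherwise $a_i/a_{i_1}\in\mathbb{F}_p^*$ for all $i\in S\setminus\{i_0\}$. Since
$\sum a_i=0$ and $a_{i_0}=1$, all the $a_i$ lie in $\mathbb{F}_p$, and so does
$Y(P)$. There are finitely many such points. We check that they are simple.
\begin{itemize}
\item[(S1)] For $l\notin S$, (\ref{partials}) gives
$\partial\Phi/\partial X_l\,(P)=a_{i_1}^{p-1}=1$.
\item[(S2)] The second derivatives with respect to $v$ at $P$ are
$-(p-1)(a_{i_1}^{p-2}+\delta_{ij}a_i^{p-2})$. As $a^{p-2}=a^{-1}$ in
$\mathbb{F}_p^*$, they form the invertible matrix $H(a)$ of lemma
\ref{hessian}.
\item[(S3)] On the special fibre, the $\partial\Phi/\partial v_i$ have no common
zero on $V(\Phi,x)$ near $P$ other than $P$, by what we have just seen. On the
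generic fibre, $V(\Phi,x)$ is the smooth Fermat hypersurface in the variables
$X_i$, $i\in S$.
\end{itemize}

It remains to find the geometric points of the generic fibre of the critical
scheme. Let $[a_i]\in\mathbb{Z}_p$ be the Teichm\"uller lift of $a_i$, and put
$b=\sum_{i\in S\setminus\{i_0\}}[a_i]$, so that $b\equiv-1$ modulo $p$. By
(\ref{partials}) and (\ref{Phi}), these points are
$$X_i=[a_i]\,\xi\quad(i\in S\setminus\{i_0\}),\qquad
Y=\frac{1+b\,\xi}{\varpi},\qquad\text{where }\xi^p=-\frac1b.$$
They are defined over $K_0$. By remark \ref{split}, $P$ is split over $K$.
\end{proof}

\begin{theorem}\label{fermat}
{\bf Semistable reduction of Fermat hypersurfaces.}

Let $m,n\geq1$ and let $p$ be a prime with $p^2\nmid m$.
\begin{enumerate}
\item[A)] Over the field $K$ of \ref{field}, which depends neither on $m$ nor on
$n$, the variety $F^n_m$ with its coordinate divisor is the generic fibre of a
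projective log smooth pair.
\item[B)] The variety $F^n_m$ over $\mathbb{Q}_p$ has potentially semistable
reduction.
\end{enumerate}
\end{theorem}

\begin{proof}
If $p\nmid m$, the Fermat equation defines a smooth model on which the
coordinate divisor has relative normal crossings.

Let $m=pm'$ with $p\nmid m'$. By proposition \ref{fermatp} and theorem
\ref{global}, there is a projective log smooth pair $(\widetilde\XX,D)$ with
generic fibre $F^n_p$. Consider the finite morphism
$$F^n_m\longrightarrow F^n_p,\qquad(X_i)\mapsto(X_i^{m'}).$$
Over the interior it is obtained by extracting $m'$-th roots of the invertible
functions $X_i/X_0$. By \ref{facts}(b), the normalization of $\widetilde\XX$ in
this cover is log smooth. It is finite over $\widetilde\XX$, hence projective.
Its generic fibre is $F^n_m$, because $F^n_m$ is normal. This proves A).

As $F^n_m$ is smooth and its coordinate divisor has normal crossings, B) follows
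from proposition \ref{tosemistable}.
\end{proof}

\begin{corollary}
A smooth diagonal hypersurface $\sum c_iX_i^m=0$ of squarefree degree over a
number field has potentially semistable reduction at every finite place.
\end{corollary}

\begin{proof}
It becomes isomorphic to $F^n_m$ after adjoining $m$-th roots of the $c_i$.
\end{proof}

\subsection{Semistable models: Cyclic quotients}

Let $a=(a_0,\ldots,a_{n+1})$ be integers with $\sum a_i=0$ and
$\gcd(m,a_0,\ldots,a_{n+1})=1$. Let $\mathcal{P}\cong\mathbb{P}^n_{\OO}$ be the
hyperplane $\sum x_i=0$ of $\mathbb{P}^{n+1}_{\OO}$. The coordinate hyperplanes
cut a relative normal crossing divisor on it. Let $V_{m,a}$ be the cyclic cover
$$y^m=x_0^{a_0}\cdots x_{n+1}^{a_{n+1}}$$
of the complement of this divisor in $\mathcal{P}_K$. For $n=1$ these are the
curves of \cite{CM}.

\begin{theorem}\label{cyclic}
Write $m=qm'$, with $q$ a power of $p$ and $p\nmid m'$. Suppose that each $a_i$
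is either prime to $p$ or divisible by $q$; this is automatic if $p^2\nmid m$.
Then, over a finite extension of $\mathbb{Q}_p$, the variety $V_{m,a}$ has a
smooth projective compactification with a projective semistable model.
\end{theorem}

\begin{proof}
If $q=1$, apply \ref{facts}(b) to $\mathcal{P}$, and then proposition
\ref{tosemistable}.

Let $q>1$ and $S=\{i\mid p\nmid a_i\}$, so that $|S|\geq2$. Choose integers
$b_i\equiv a_i$ modulo $q$, with $\sum b_i=0$ and $b_l=0$ for $l\notin S$. Put
$h=\prod x_i^{b_i}$. The subcover of degree $q$ of $V_{m,a}$ is $z^q=h$. Let
$\mathcal{V}$ be the normalization of $\mathcal{P}$ in it, regarded as a pair
whose interior is this subcover. We study $\mathcal{V}$ over a geometric point
$P$ of the special fibre of $\mathcal{P}$.

\begin{itemize}
\item Suppose that $J=\{i\in S\mid x_i(P)=0\}$ is not empty. The $b_i$, $i\in J$,
are prime to $p$. So, \'etale locally, we can absorb a unit in one of the
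boundary coordinates and write $h=\prod_{i\in J}x_i^{b_i}$. Then $\mathcal{V}$
is \'etale over the product of $\Spec\OO[M]$ with an affine space carrying the
other boundary coordinates, where
$$M=\mathbb{R}^J_{\geq0}\cap
\big(\mathbb{Z}^J+\mathbb{Z}\,(b_i/q)_{i\in J}\big).$$
Hence $\mathcal{V}$ is log smooth over $P$.

\item Suppose that $J$ is empty, and that $dh$ is nonzero at $P$ on the boundary
stratum through $P$. Then $h$ and the boundary coordinates are part of a system
of \'etale coordinates. So $z^q=h$ is smooth, with relative normal crossing
boundary.

\item In the remaining case, the residue $b_i/x_i(P)$ is the same for all the
$i$ with $x_i(P)\neq0$. This means that $P$ is the reduction of $(b_i)$.

Choose distinct $i_0,i_1\in S$, set $x_{i_0}=b_{i_0}$ and eliminate $x_{i_1}$.
Put $\Phi=h-z^q$. There is a single point of $V(\Phi)$ over $P$, and it is
$\mathbb{F}_p$-rational. The hypersurface $V(\Phi)$ is smooth in a punctured
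neighborhood of it, hence normal, and so it is $\mathcal{V}$ there.

Up to translation, take $z$ as the coordinate $t$, the $x_i$ with
$i\in S\setminus\{i_0,i_1\}$ as the coordinates $v$, and the $x_l$ with
$l\notin S$ as the coordinates $x$. We have
$$\frac{\partial\Phi}{\partial x_i}
=h\Big(\frac{b_i}{x_i}-\frac{b_{i_1}}{x_{i_1}}\Big)
\quad(i\in S\setminus\{i_0,i_1\}),\qquad
\frac{\partial\Phi}{\partial x_l}=-h\,\frac{b_{i_1}}{x_{i_1}}
\quad(l\notin S).$$
This gives (S1). The Hessian with respect to $v$ is $-h(P)H(b)$, so (S2) holds
by lemma \ref{hessian}. Condition (S3) holds on the special fibre because the
critical point is unique, and on the generic fibre because
$\partial\Phi/\partial z$ is invertible there. So the point is simple.
\end{itemize}

This description is valid for every $K$, with the same $\Phi$. So we may assume
that the simple point is split. Theorem \ref{global} gives a projective log
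smooth pair whose interior is the cover $z^q=h$. The variety $V_{m,a}$ is
obtained from it by extracting an $m'$-th root of $\prod x_i^{a_i}$. Conclude by
\ref{facts}(b) and proposition \ref{tosemistable}.
\end{proof}

\subsection{Semistable models: Klein hypersurfaces}

\begin{theorem}\label{klein}
For every $m\geq3$, every $n\geq1$ and every prime $p$, the Klein hypersurface
$$X_0^{m-1}X_1+X_1^{m-1}X_2+\cdots+X_{n+1}^{m-1}X_0=0$$
over $\mathbb{Q}_p$ has potentially semistable reduction.
\end{theorem}

\begin{proof}
Put $N=n+2$, read the indices modulo $N$, and write the equation as
$F=\sum M_i$ with $M_i=X_i^{m-1}X_{i+1}$. We check the hypotheses of corollary
\ref{corank}.

Let $P$ be a singular point over an algebraically closed field $\kappa$. Since
$$\partial F/\partial X_i=(m-1)X_i^{m-2}X_{i+1}+X_{i-1}^{m-1},$$
the vanishing of $X_i$ at $P$ would imply that of $X_{i-1}$, and so that of all
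the coordinates. Thus $P$ lies in the torus, and $M_{i-1}=(1-m)M_i$ at $P$. In
particular $(1-m)^N=1$ in $\kappa$. This is impossible in characteristic zero,
so the generic fibre is smooth.

Let $\mathbf{1}=(1,\ldots,1)$. The endomorphism $(X_i)\mapsto(M_i)$ of the torus
$\mathbb{G}_m^N/\mathbb{G}_m$ has differential
$$\ell:\kappa^N/\kappa\mathbf{1}\to\kappa^N/\kappa\mathbf{1},\qquad
\ell_i(\xi)=(m-1)\xi_i+\xi_{i+1}.$$
If $\xi\in\ker\ell$, the differences $\xi_{i+1}-\xi_i$ form a periodic geometric
progression of ratio $1-m$. So $\dim\ker\ell\leq1$ in any characteristic, and
$\ker\ell=0$ in characteristic zero. By the latter, the endomorphism is an
isogeny. The singular points of the special fibre all have the same image under
it, so they are finite in number.

At such a point $P$, consider the nondegenerate bilinear form
$B(\lambda,\mu)=\sum M_i(P)\lambda_i\mu_i$ on $\kappa^N$. The vector
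$\mathbf{1}$ is isotropic, since $F(P)=0$. So $B$ induces a nondegenerate form
on the $n$-dimensional space $\mathbf{1}^{\perp}/\kappa\mathbf{1}$.

Identify $\xi$ with the derivation $\sum\xi_iX_i\,\partial/\partial X_i$. Then
$$\xi F(P)=B(\mathbf{1},\ell\xi),\qquad\xi\eta F(P)=B(\ell\xi,\ell\eta).$$
The first expression vanishes because $P$ is singular. So $\ell$ maps into
$\mathbf{1}^{\perp}/\kappa\mathbf{1}$, and it maps onto this space because
$\dim\ker\ell\leq1$. The second expression now shows that the Hessian has rank
$n$.
\end{proof}

\begin{remark}
Theorems \ref{cyclic} and \ref{klein} put no bound on the power of $p$ that
occurs. In theorem \ref{fermat} the hypothesis $p^2\nmid m$ is used only to know
that the cover $F^n_m\to F^n_p$ is tame. When $p^2\mid m$ this cover is wild,
and our proof does not apply to $F^n_m$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BM} E. Bierstone and P. Milman, \emph{Desingularization of toric and
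binomial varieties}, J. Algebraic Geom. \textbf{15} (2006), 443--486.

\bibitem{Bl} R. Blanco, \emph{Desingularization of binomial varieties in
arbitrary characteristic. Part I. A new resolution function and their
properties}, arXiv preprint, 2009.

\bibitem{CL} S. Casalaina-Martin and R. Laza, \emph{Simultaneous semi-stable
reduction for curves with ADE singularities}, arXiv:1007.0265.

\bibitem{CM} R. Coleman and W. McCallum, \emph{Stable reduction of Fermat curves
and Jacobi sum Hecke characters}, J. Reine Angew. Math. \textbf{385} (1988),
41--101.

\bibitem{CuM} C. Curilla and J. S. M\"uller, \emph{The minimal regular model of
a Fermat curve of odd squarefree exponent and its dualizing sheaf},
arXiv:1605.04548.

\bibitem{DM} P. Deligne and D. Mumford, \emph{The irreducibility of the space of
curves of given genus}, Publ. Math. IH\'ES \textbf{36} (1969), 75--109.

\bibitem{Il} L. Illusie, \emph{An overview of the work of K. Fujiwara, K. Kato,
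and C. Nakayama on logarithmic \'etale cohomology}, Ast\'erisque \textbf{279}
(2002), 271--322.

\bibitem{IT} L. Illusie and M. Temkin, \emph{Expos\'e VIII. Gabber's
modification theorem (absolute case)}, Ast\'erisque \textbf{363--364} (2014),
103--160.

\bibitem{JS} U. Jannsen and S. Saito, \emph{Bertini theorems and Lefschetz
pencils over discrete valuation rings, with applications to higher class field
theory}, arXiv:0911.1470.

\bibitem{dJ} A. J. de Jong, \emph{Smoothness, semi-stability and alterations},
Publ. Math. IH\'ES \textbf{83} (1996), 51--93.

\bibitem{Ka1} K. Kato, \emph{Logarithmic structures of Fontaine-Illusie},
Algebraic analysis, geometry, and number theory, Johns Hopkins Univ. Press,
1989, 191--224.

\bibitem{Ka2} K. Kato, \emph{Toric singularities}, Amer. J. Math. \textbf{116}
(1994), 1073--1099.

\bibitem{KKMS} G. Kempf, F. Knudsen, D. Mumford and B. Saint-Donat,
\emph{Toroidal embeddings I}, Lecture Notes in Math. 339, Springer, 1973.

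\bibitem{Ko95} J. Koll\'ar, \emph{Nonrational hypersurfaces}, J. Amer. Math.
Soc. \textbf{8} (1995), 241--249.

\bibitem{Ko07} J. Koll\'ar, \emph{Lectures on resolution of singularities}, Ann.
of Math. Studies 166, Princeton Univ. Press, 2007.

\bibitem{Mc} W. McCallum, \emph{The degenerate fiber of the Fermat curve},
Number theory related to Fermat's last theorem, Progr. Math. 26, Birkh\"auser,
1982.

\bibitem{Og} A. Ogus, \emph{Lectures on logarithmic algebraic geometry},
Cambridge Univ. Press, 2018.

\bibitem{Sa} T. Saito, \emph{Log smooth extension of a family of curves and
semi-stable reduction}, J. Algebraic Geom. \textbf{13} (2004), 287--321.

\bibitem{St} The Stacks Project Authors, \emph{The Stacks Project}.

\end{thebibliography}

\end{document}
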